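\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm i}

\begin{document}

\title{The higher order trace formula in sharp form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For self-adjoint perturbations in the non-commutative $L^p$-space of a semi-finite von Neumann algebra, the spectral shift function of order $p\geq2$ is shown to obey Koplienko's conjectured bound with the constant $1/p!$. The trace formula is proved for functions with bounded $p$th derivative whenever the Taylor remainder is trace class. The functions that occur as spectral shift functions of order $p$ are determined.
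\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a von Neumann algebra on a separable Hilbert space $\Hcal$ with a normal faithful semi-finite trace $\tau$, and let $L^q=L^q(\M,\tau)$. Given a self-adjoint operator $H_0$ affiliated with $\M$ and $V=V^*\in L^p$, we study the remainder
\begin{equation}\label{eq:rem}
R_p(f)=f(H_0+V)-\sum_{k=0}^{p-1}\frac1{k!}\frac{d^k}{dx^k}\bigg|_{x=0}f(H_0+xV)
\end{equation}
and the trace formula
\begin{equation}\label{eq:tr}
\tau[R_p(f)]=\int_\R f^{(p)}(t)\,\eta_p(t)\,dt.
\end{equation}
The function $\eta_p=\eta_{p,H_0,V}$ is the spectral shift function of order $p$. It is due to Krein \cite{Krein} for $p=1$ and to Koplienko \cite{Kop} for $p=2$. Koplienko's conjecture for $p\geq3$, as formulated in \cite{Sk}, asks for a representing measure of total variation at most $\tau(|V|^p)/p!$.

The main theorem of Skripka's paper \cite[Theorem 4.1]{Sk}, which builds on \cite{ds}, gives \eqref{eq:tr} for bounded $H_0$, for $V\in L^2\cap\M$, and for $f$ rational or in a Wiener class. It requires that $\M=\BH$, or $p\leq3$, or a freeness condition. Potapov, Skripka and Sukochev \cite{PSS} proved \eqref{eq:tr} on a Wiener class for all $H_0$ and all $V\in L^p\cap\M$, with $\|\eta_p\|_1\leq c_p\|V\|_p^p$ and an unspecified constant $c_p$. Chattopadhyay, Coine, Giri and Pradhan \cite{CCGP} admitted unbounded $V\in L^p\cap L^{p^2}$ when $H_0$ is $\tau$-measurable. For $\M=\BH$, Pradhan and Skripka \cite{PS} proved that $\eta_p\geq0$ if $p$ is even or $V\geq0$.

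We prove that $\eta_p$ exists for every $\M$, every $H_0$ and every $V\in L^p$, $p\geq2$, and that
\begin{equation}\label{eq:sharp}
\int_\R|\eta_p(t)|\,dt\leq\frac{\tau(|V|^p)}{p!}
\end{equation}
(see Theorem \ref{thm:main}). This is the conjectured constant, and it is the best possible one.

Our second result concerns the function $f$. For $p=1$, Peller \cite{Pe} showed that the trace formula in $\BH$ holds for every $f$ whose remainders are always trace class. For $p\geq2$, sufficient conditions on $f$ were found in \cite{AP,CCGP,CLSS}, and finding the optimal class is stated as an open problem in \cite{CCGP}. Boundedness of $f^{(p)}$ does not force $R_p(f)$ to be trace class \cite{CLPST}. We show that this is the only obstruction: if $f^{(p)}\in L^\infty(\R)$, and $f$ or $V$ is bounded, then \eqref{eq:tr} holds for each individual pair $H_0,V$ for which $R_p(f)\in L^1$. For the other pairs it holds with a regularized trace (see Theorem \ref{thm:main}). The analog of Peller's theorem for all $p\geq2$ follows (see Corollary \ref{cor:max}).

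Thirdly, we find all spectral shift functions. Gesztesy, Pushnitski and Simon \cite{GPS} showed that every non-negative Riemann integrable function of compact support occurs as $\eta_2$. We prove that for even $p$ the functions $\eta_p$ are, up to null sets, exactly the non-negative lower semicontinuous integrable functions. For odd $p\geq3$ they are all real integrable functions (see Theorem \ref{thm:range}).

The bound \eqref{eq:sharp} and the semicontinuity come from a positive measure on the plane, which takes the place of the multiple spectral measures of \cite{ds,Sk}. Positive planar measures for pairs of matrices were discovered by Hein\"avaara \cite{Hei}. The variant used here originates in the work of Dinh, Le and Vuong \cite{DLV}, and finite von Neumann algebras were treated by P\u aunescu, R\u adulescu and Thom \cite{PRT} and by Dinh, Le and Ho \cite{DLH}. The result on the class of functions rests on the commutator identity \eqref{eq:key} and the estimates of \cite{PSS}.

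\section{Scalar and operator Taylor remainders}

This section contains the properties of remainders that do not require computing their traces. Throughout the paper, $p\geq2$ is an integer.

\subsection{Scalar remainders}
For $a,b\in\R$ and $m\geq0$, set
\[r_m(f;a,b)=f(a+b)-\sum_{k=0}^{m-1}\frac{f^{(k)}(a)}{k!}\,b^k.\]
Then $\partial_b^2r_p(f;a,b)=r_{p-2}(f'';a,b)$. For $m\geq1$ and smooth $f$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
r_m(f;a,b)=\int_\R f^{(m)}(t)K_m(t;a,b)\,dt,
\end{equation}
where
\[K_m(t;a,b)=\operatorname{sign}(b)\,\frac{(a+b-t)^{m-1}}{(m-1)!}\]
for $t$ strictly between $a$ and $a+b$, and $K_m(t;a,b)=0$ otherwise. The function $K_m(\cdot\,;a,b)$ has the sign of $b^m$. Its modulus is lower semicontinuous and has integral $|b|^m/m!$.

\begin{defi}
The class $\Ccal$ consists of the elements of $L^1(\R)$ that agree almost everywhere with a lower semicontinuous function $\R\to[0,\infty]$.
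\end{defi}

\begin{lemma}\label{lem:decomp}
Every $g\in\Ccal$ equals almost everywhere an at most countable sum $\sum_jK_p(\cdot\,;a_j,b_j)$ with all $b_j>0$. The function $(-1)^pg$ equals such a sum with all $b_j<0$.
\end{lemma}

\begin{proof}
Let $g$ be lower semicontinuous with $\int g>0$. It is an increasing limit of non-negative functions in $C_c(\R)$. Hence there are finitely many disjoint intervals $I_i=(a_i,a_i+b_i)$ and numbers $h_i>0$ such that $\sum_ih_i\chi_{I_i}\leq g$ and $\sum_ih_ib_i\geq\frac12\int g$. Since $p\geq2$, we can subdivide the intervals so that $m_i:=b_i^{p-1}/(p-1)!\leq h_i$. Put
\[s=\sum_i\lfloor h_i/m_i\rfloor\,K_p(\cdot\,;a_i,b_i).\]
Then $0\leq s\leq g$ and
\[\int s\geq\sum_i\frac{h_i}{2m_i}\cdot\frac{m_ib_i}p\geq\frac1{4p}\int g.\]
The function $s$ is continuous off a finite set. After being redefined as $0$ on that set, $g-s$ is non-negative and lower semicontinuous, so the step can be repeated. What remains after $n$ steps has integral at most $(1-\frac1{4p})^n\int g$. This proves the first assertion. For the second, apply the first to $g(-t)$ and use $K_p(-t;a,b)=(-1)^pK_p(t;-a,-b)$.
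\end{proof}

\subsection{Operator remainders}
Our standing assumption is the following.

\begin{hyp}\label{hyp}
The operator $H_0=H_0^*$ is affiliated with $\M$, and $V=V^*\in L^p$. Neither operator is assumed to be bounded.
\end{hyp}

We use H\"older's inequality and two standard facts about a sequence $(A_j)$ bounded in $\M$. If $\|A_j\|_p\to0$, then $A_j\to0$ strongly. If $A_j\to0$ strongly and $X\in L^q$, $1\leq q<\infty$, then $\|A_jX\|_q\to0$ and $\|XA_j^*\|_q\to0$. For $z\in\C\setminus\R$, we write $g_z(t)=(z-t)^{-1}$.

\begin{lemma}\label{lem:sum}
Assume Hypothesis \ref{hyp}. Let $V_j=V_j^*\in L^p\cap\M$ tend to $V$ in $L^p$. For each $x\in\R$, the operators $H_0+xV_j$ converge in the strong resolvent sense to a self-adjoint operator $H_x$ affiliated with $\M$, which does not depend on $(V_j)$. The resolvents $G_x=G_x(z)=g_z(H_x)$ satisfy
\begin{equation}\label{eq:res}
G_x-G_y=(x-y)G_xVG_y.
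\end{equation}
\end{lemma}

\begin{proof}
The second resolvent identity gives
\[\|g_z(H_0+xV_j)-g_z(H_0+xV_k)\|_p\leq|x|\,|\im z|^{-2}\|V_j-V_k\|_p.\]
Thus $g_z(H_0+xV_j)$ has a strong limit $G_x(z)\in\M$, which is independent of $(V_j)$. The limit satisfies \eqref{eq:res}, the first resolvent identity, and $G_x(z)^*=G_x(\bar z)$. Since $\|sG_x(\ii s)-sG_0(\ii s)\|_p\leq|x|\|V\|_p/s$, we have $\ii sG_x(\ii s)\to I$ strongly as $s\to+\infty$. The common kernel of the operators $G_x(z)$ is therefore trivial, and they form the resolvent of a self-adjoint operator.
\end{proof}

We take $H_x$ as the meaning of $H_0+xV$. It is the usual sum if $V$ is bounded, and the closure of the sum if $H_0$ is $\tau$-measurable. Derivatives in \eqref{eq:rem} are understood weakly: $\frac{d^k}{dx^k}f(H_x)$ is the element $D\in L^1+\M$ such that
\[\tau[XD]=\frac{d^k}{dx^k}\tau[Xf(H_x)]\quad\text{for all }X\in L^1\cap\M.\]
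Derivatives in the operator norm or in an $L^q$-norm, when they exist, agree with these.

By \eqref{eq:res}, the map $x\mapsto G_x$ is strongly continuous, $\frac{d^k}{dx^k}G_x=k!(G_xV)^kG_x$ for $k\leq p$, and
\begin{equation}\label{eq:Z}
R_p(g_z)=Z_1VG_0=Z_1-Z_0,\qquad\text{where }Z_x=G_0VG_x(VG_0)^{p-2}.
\end{equation}

Let $f\in C_c^\infty(\R)$. The Helffer--Sj\"ostrand formula \cite[Section 2.2]{Davies} gives
\[f=\int g_z\,d\omega_f(z),\]
where the measure $\omega_f$ has planar density $-\frac1\pi\bar\partial\tilde f$ and $\tilde f$ is a compactly supported almost analytic extension of $f$. We choose $\tilde f$ so that $\int|\im z|^{-p-1}d|\omega_f|<\infty$. For $k\leq p$, the divided difference of $f$ at $\lambda_0,\dots,\lambda_k$ equals $\int\prod_ig_z(\lambda_i)\,d\omega_f(z)$. The multiple operator integral with this symbol is therefore
\[T_f^{A_0,\dots,A_k}(X_1,\dots,X_k)=\int g_z(A_0)X_1g_z(A_1)\cdots X_kg_z(A_k)\,d\omega_f(z).\]
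Integration against $\omega_f$ transfers identities from $g_z$ to $f$. In particular,
\[\frac{d^k}{dx^k}f(H_x)=k!\,T_f^{H_x,\dots,H_x}(V,\dots,V),\qquad R_p(f)=\int R_p(g_z)\,d\omega_f(z)\in L^1.\]

\begin{prop}\label{prop:PSS}
$($See \cite[Theorem 5.3 and Lemma 3.5]{PSS}; both estimates are recorded in this form in \cite[Section 2]{CCGP}.$)$
Let $A_0,\dots,A_k$ be self-adjoint operators affiliated with $\M$ and let $f\in C_c^\infty(\R)$.
\begin{enumerate}
\item If $1<q_1,\dots,q_k<\infty$ and $\frac1q=\sum_i\frac1{q_i}<1$, then
\[\big\|T_f^{A_0,\dots,A_k}(X_1,\dots,X_k)\big\|_q\leq c_{q_1,\dots,q_k}\|f^{(k)}\|_\infty\prod_i\|X_i\|_{q_i}.\]
\item If $k\geq2$ and $A_k=A_0$, then
\[\big|\tau\big[T_f^{A_0,\dots,A_k}(X_1,\dots,X_k)\big]\big|\leq c_k\|f^{(k)}\|_\infty\prod_i\|X_i\|_k.\]
\end{enumerate}
\end{prop}

\begin{defi}
The class $\Dcal_p$ consists of all $f\in C^{p-1}(\R)$ with $f^{(p-1)}$ Lipschitz, that is, with $f^{(p)}\in L^\infty(\R)$. A function $f\in\Dcal_p$ is \emph{admissible} if at least one of $f$ and $V$ is bounded.
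\end{defi}

For $\M=\BH$, every $f\in\Dcal_p$ is admissible. The next two lemmas provide $R_p(f)$ for admissible $f$.

\begin{lemma}\label{lem:approx}
Assume Hypothesis \ref{hyp}. Let $f_j\in C_c^\infty(\R)$ converge pointwise to $f$, with $\sup_j\|f_j^{(k)}\|_\infty<\infty$ for $0\leq k\leq p$. Then the derivatives in \eqref{eq:rem} exist, and
\begin{equation}\label{eq:approx}
\begin{gathered}
f_j^{(p)}\to f^{(p)}\quad\text{weak* in }L^\infty(\R),\\
\tau[XR_p(f_j)]\to\tau[XR_p(f)]\quad\text{for all }X\in L^1\cap\M.
\end{gathered}
\end{equation}
Every bounded $f\in\Dcal_p$ is the limit of such a sequence.
\end{lemma}

\begin{proof}
The functions $\phi_j(x)=\tau[Xf_j(H_x)]$ converge pointwise to $\phi(x)=\tau[Xf(H_x)]$. By Proposition \ref{prop:PSS}(1), for $1\leq k\leq p-1$ the operators $\frac{d^k}{dx^k}f_j(H_x)$ are bounded in $L^{p/k}$ uniformly in $j$ and $x$.

We check that the functions
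\[\phi_j^{(p-1)}(x)=(p-1)!\,\tau\big[XT_{f_j}^{H_x,\dots,H_x}(V,\dots,V)\big]\]
are equicontinuous. Keeping $H_x$ unchanged, replace the $p-1$ arguments $V$ by a bounded spectral truncation $W$ of $V$. By Proposition \ref{prop:PSS}(1), the error is $O(\|V-W\|_p)$ uniformly in $j$ and $x$. By \eqref{eq:res}, the increment of $T_{f_j}^{H_x,\dots,H_x}(W,\dots,W)$ between $y$ and $x$ is $x-y$ times a sum of $p$ terms
\[T_{f_j}^{H_x,\dots,H_x,H_y,\dots,H_y}(W,\dots,W,V,W,\dots,W),\]
each with $p$ arguments. Proposition \ref{prop:PSS}(1) applies to them with the exponent $p$ for $V$ and $2p$ for $W$. So the modified functions are Lipschitz uniformly in $j$, and equicontinuity follows.

By the Arzel\`a--Ascoli theorem, $\phi\in C^{p-1}(\R)$ and $\phi_j^{(k)}\to\phi^{(k)}$ for $k\leq p-1$. As $L^{p/k}$ is reflexive for $1\leq k\leq p-1$, the operators $\frac{d^k}{dx^k}f_j(H_x)$ converge weakly, and the limits are the derivatives of $f(H_x)$. This gives the second line of \eqref{eq:approx}. The first line holds because $(f_j^{(p)})$ is bounded and converges in the sense of distributions.

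A bounded $f\in\Dcal_p$ has bounded derivatives of all orders up to $p$, by the Landau--Kolmogorov inequality. Mollifying $f$ and multiplying by dilates of a cut-off function produces $(f_j)$.
\end{proof}

\begin{lemma}\label{lem:ext}
Assume Hypothesis \ref{hyp} and let $V$ be bounded. There is a unique weak*-to-weak continuous linear map $\Phi:L^\infty(\R)\to L^2$ such that $\Phi(f^{(p)})=R_p(f)$ for $f\in C_c^\infty(\R)$. The same equality holds for $f\in\Dcal_p$ if $f$ or $H_0$ is bounded.
\end{lemma}

\begin{proof}
A finite measure that annihilates $\{f^{(k)}:f\in C_c^\infty(\R)\}$ is a polynomial, hence zero. So this space is dense in $C_0(\R)$ and sequentially weak* dense in $L^\infty(\R)$. This gives uniqueness.

Since $V\in L^{2p}\cap L^{2p-2}$, the two expressions in \eqref{eq:Z} and Proposition \ref{prop:PSS}(1) yield
\[\|R_p(f)\|_2\leq C\min\{\|f^{(p)}\|_\infty,\|f^{(p-1)}\|_\infty\},\qquad f\in C_c^\infty(\R).\]
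For $X\in L^2$ there are thus unique measures $\nu_X$ and $\tilde\nu_X$, of total variation at most $C\|X\|_2$, such that
\[\tau[XR_p(f)]=\int f^{(p)}d\nu_X=\int f^{(p-1)}d\tilde\nu_X.\]
The distribution $\nu_X'+\tilde\nu_X$ is a polynomial. Hence $\nu_X'$ is locally a measure, and $\nu_X$ is absolutely continuous. We let $\Phi$ be the adjoint of the bounded map $L^2\ni X\mapsto\nu_X\in L^1(\R)$.

For bounded $f\in\Dcal_p$, the last assertion follows from \eqref{eq:approx}. Now let $H_0$ be bounded and $f\in\Dcal_p$. Choose $f_j\in C_c^\infty(\R)$ with $f_j^{(p)}\to f^{(p)}$ weak*. Let $\pi_j$ be the Taylor polynomial of $f_j-f$ at $0$ of order $p-1$. Let $\psi\in C_c^\infty(\R)$ equal $1$ on the spectra of $H_x$, $|x|\leq1$. By Taylor's formula, Lemma \ref{lem:approx} applies to $\psi(f_j-\pi_j)\to\psi f$. It remains to note that $R_p(\psi(f_j-\pi_j))=R_p(f_j)$ and $R_p(\psi f)=R_p(f)$.
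\end{proof}

If $V$ is bounded while both $f\in\Dcal_p$ and $H_0$ are unbounded, the separate terms of \eqref{eq:rem} need not make sense, and we define $R_p(f)=\Phi(f^{(p)})$. With this convention, \emph{every admissible $f$ has a sequence $f_j\in C_c^\infty(\R)$ satisfying \eqref{eq:approx}.}

\section{Traces of Taylor remainders}

Here we express $\tau[R_p(f)]$, for smooth $f$, as an integral against a positive measure on the plane. We then compare it with the traces of finite compressions of $R_p(f)$.

\subsection{Reduction to integrals over the plane}
Let $\Omega=\R\times(\R\setminus\{0\})$, with points $(a,b)$. Write $V=V_+-V_-$ for the decomposition into positive and negative parts, and set
\[w_V(b)=\tau[(V_\pm-|b|)_+]\quad\text{for }\pm b>0.\]
By the spectral theorem and Tonelli's theorem,
\begin{equation}\label{eq:w}
\int_{\pm b>0}|b|^{p-2}w_V(b)\,db=\frac{\tau(V_\pm^p)}{p(p-1)}.
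\end{equation}

\begin{prop}\label{prop:brown}$($See \cite{Brown}.$)$
Let $\tau(I)<\infty$ and $T\in\M$. There is a positive measure $\beta_T$ on $\sigma(T)$, the Brown measure, such that $\tau[F(T)]=\int F\,d\beta_T$ for every $F$ holomorphic near $\sigma(T)$. The measure $\beta_{-T}$ is the image of $\beta_T$ under $\zeta\mapsto-\zeta$.
\end{prop}

The next lemma is a variant of the planar representations in \cite{DLH,DLV,PRT}. The measures $\gamma_b$ in its proof, and their construction by selecting the spectrum in a half-plane, are those of \cite[Lemma 3.2]{DLV} and \cite[Proposition 3.2]{PRT}. We prove it in full, in the form that we need.

\begin{lemma}\label{lem:finite}
Let $\tau(I)<\infty$, let $H_0,V\in\M$ be self-adjoint, and let $\sigma(V)$ be finite. There is a positive measure $\mu$ on $\Omega$, with second marginal $w_V(b)\,db$, such that
\begin{equation}\label{eq:moments}
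\tau[(VG_0(z))^k]=k(k-1)\int_\Omega\frac{b^{k-2}}{(z-a)^k}\,d\mu(a,b),\qquad k\geq2,\quad z\notin\R.
\end{equation}
\end{lemma}

\begin{proof}
By complex conjugation, it suffices to treat $\im z>0$. Put $G=G_0(z)$ and $T_b=(V-b)G$ for $b\in\R$. For real $r\neq0$, the first factor in
\[T_b-r=\big(V-b-r(z-H_0)\big)G\]
has imaginary part $-r\im z$, so it is invertible. Hence $\sigma(T_b)\cap\R\subseteq\{0\}$, and this set is empty for $b\notin\sigma(V)$. Define
\[u_k(b,z)=\frac1k\int_{\im\zeta<0}\zeta^k\,d\beta_{T_b}(\zeta),\qquad k\geq1.\]

For $b\notin\sigma(V)$, we have $u_k=\frac1k\tau[T_b^kE]$, where $E$ is the Riesz idempotent of $T_b$ for the lower half-plane. There $u_k$ is smooth in $b$ and holomorphic in $z$. Cauchy's formula and cyclicity of $\tau$ give the rule $\partial\,\tau[F(T)]=\tau[F'(T)\,\partial T]$. Since $\partial_bT_b=-G$ and $\partial_zT_b=-T_bG$, we obtain
\begin{equation}\label{eq:transport}
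\partial_bu_{k+1}=-\tau[T_b^kEG]=\partial_zu_k,\qquad b\notin\sigma(V).
\end{equation}
Note that $\im G\leq-cI$ for some $c>0$. For $b>\|V\|$, the operator $T_b$ is similar to $-(b-V)^{1/2}G(b-V)^{1/2}$, whose imaginary part is positive. So $u_k(b,z)=0$ for such $b$.

We next show that $u_k(\cdot,z)$ is continuous at each $b_0\in\sigma(V)$. Let $Q$ be the support projection of $V-b_0$. The non-zero spectrum of $T_{b_0}$ is that of $(V-b_0)\cdot QGQ$, and both factors are invertible in $Q\M Q$. Thus $\sigma(T_{b_0})\setminus\{0\}$ is compact and has a neighborhood $U$ at a positive distance from $\R$. Let $F(\zeta)=\zeta^k/k$ on the lower part of $U$, and let $F=0$ on the upper part of $U$ and near $0$. Given a small $\varepsilon>0$, for $b$ close to $b_0$ we have $\sigma(T_b)\subset U\cup\{|\zeta|<\varepsilon\}$, whence
\[|u_k(b,z)-\tau[F(T_b)]|\leq\varepsilon^k\tau(I).\]
As $\tau[F(T_b)]$ is continuous in $b$, the claim follows.

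Let $b\notin\sigma(V)$. Then $\im u_1(b,z)\leq0$. For $z=\ii s$ and $s\to+\infty$, we have $sT_b\to-\ii(V-b)$ in norm, so $\ii s\,u_1(b,\ii s)\to\tau[(V-b)_+]$. By the Herglotz theorem,
\[u_1(b,z)=\int_\R\frac{d\gamma_b(a)}{z-a},\qquad\gamma_b\geq0,\qquad\gamma_b(\R)=\tau[(V-b)_+].\]
The measures $\gamma_b$ depend vaguely continuously on $b\notin\sigma(V)$, because their Cauchy transforms are continuous in $b$ and their masses are locally bounded. Integrating \eqref{eq:transport} over $(b,\infty)$, we get by induction on $k\geq2$ that
\[u_k(b,z)=(k-1)\int_b^\infty(s-b)^{k-2}\int_\R\frac{d\gamma_s(a)}{(z-a)^k}\,ds,\qquad b\in\R.\]
Define $d\mu(a,b)=d\gamma_b(a)\,db$ for $b>0$. The last formula at $b=0$ says that
\[\int_{\im\zeta<0}\zeta^k\,d\beta_{VG}(\zeta)=k(k-1)\int_{b>0}\frac{b^{k-2}}{(z-a)^k}\,d\mu(a,b).\]
For $b<0$, define $\mu$ by applying this construction to $-V$ and reflecting in $b$. This gives the same identity with the domains $\im\zeta>0$ and $b<0$. The sum of the two identities is \eqref{eq:moments}.
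\end{proof}

\begin{thm}\label{thm:planar}
Assume Hypothesis \ref{hyp}. There is a positive Borel measure $\mu$ on $\Omega$, with second marginal at most $w_V(b)\,db$, such that for $f=g_z$ and for $f\in C_c^\infty(\R)$,
\begin{align}
\label{eq:der}
\tau\left[\frac{d^p}{dx^p}\bigg|_{x=0}f(H_x)\right]&=p(p-1)\int_\Omega f^{(p)}(a)\,b^{p-2}\,d\mu(a,b),\\
\label{eq:planar}
\tau[R_p(f)]&=\int_\Omega r_{p-2}(f'';a,b)\,d\mu(a,b).
\end{align}
\end{thm}

\begin{proof}
For $f=g_z$, both integrands are bounded by $C_p|b|^{p-2}|\im z|^{-p-1}$. By \eqref{eq:w} and Fubini's theorem, it is enough to consider $f=g_z$.

Suppose first that $H_0$ and $V$ have finite spectra. Then the support projection $Q$ of $V$ is $\tau$-finite. Let $P$ be the sum of the range projections of $E_{H_0}(\{\lambda\})Q$ over $\lambda\in\sigma(H_0)$, where $E_{H_0}$ is the spectral measure of $H_0$. The projection $P$ is $\tau$-finite, commutes with $H_0$ and dominates $Q$. Lemma \ref{lem:finite}, applied in $P\M P$, therefore gives \eqref{eq:moments}. Differentiating in $z$, we find
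\[\tau[(G_0V)^kG_0]=k(k-1)\int_\Omega\frac{b^{k-2}}{(z-a)^{k+1}}\,d\mu(a,b).\]
The case $k=p$ is \eqref{eq:der}. Summation over $k\geq p$ gives \eqref{eq:planar} for $|\im z|>\|V\|$, and analytic continuation gives it for all $z\notin\R$.

The conclusion is stable under limits of the following kind. Suppose that it holds for pairs $(A_j,V_j)$ with measures $\mu_j$, that $V_j\to V$ in $L^p$ with $w_{V_j}\leq w_V$, and that $A_j\to H_0$ and $A_j+V_j\to H_1$ in the strong resolvent sense. The operators on the left of \eqref{eq:der} and \eqref{eq:planar} are products of resolvents and $p$ copies of $V_j$, so they converge in $L^1$. A subsequence of $(\mu_j)$ converges vaguely on $\Omega$ to a positive measure $\mu$, whose second marginal is at most $w_V(b)\,db$. By \eqref{eq:w}, the region where $|b|<\varepsilon$ or $|b|>1/\varepsilon$ contributes $o(1)$ to the right sides as $\varepsilon\to0$, uniformly in $j$. The integrands are continuous and tend to $0$ as $|a|\to\infty$, locally uniformly in $b$. So the right sides converge as well.

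Choose Borel functions $v_j$, each with finitely many values, such that $v_j(t)$ lies between $0$ and $t$ and $v_j(t)\to t$. If $\sigma(V)$ is finite and $H_0$ is arbitrary, we pass to the limit along $(v_j(H_0),V)$. Strong resolvent convergence holds here because $v_j(H_0)\xi\to H_0\xi$ on the domain of $H_0$. For arbitrary $V$, we then pass to the limit along $(H_0,v_j(V))$, using Lemma \ref{lem:sum}.
\end{proof}

For $p=2$, formula \eqref{eq:planar} does not display a density, and we use the measure familiar from the theory of double operator integrals. Left multiplication by $E_{H_0}(\cdot)$ and right multiplication by $E_{H_1}(\cdot)$ are commuting spectral measures on the Hilbert space $L^2$. Let $\mathcal E$ be their product on $\R^2$. For $V\in L^2$, set $\kappa(\cdot)=\|\mathcal E(\cdot)V\|_2^2$. This is a positive measure of mass $\tau(V^2)$.

\begin{lemma}\label{lem:two}
Assume Hypothesis \ref{hyp} with $p=2$. Then $\kappa$ vanishes on the diagonal, and for $f=g_z$ and $f\in C_c^\infty(\R)$,
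\[\tau[R_2(f)]=\int_{a\neq c}\frac{r_2(f;a,c-a)}{(c-a)^2}\,d\kappa(a,c).\]
\end{lemma}

\begin{proof}
Let $J$ be a bounded interval with midpoint $m$. Multiply $G_0VG_1=G_1-G_0$ by $(z-H_0)E_{H_0}(J)$ on the left and by $(z-H_1)E_{H_1}(J)$ on the right. This gives
\[E_{H_0}(J)VE_{H_1}(J)=E_{H_0}(J)\cdot(H_1-m)E_{H_1}(J)-(H_0-m)E_{H_0}(J)\cdot E_{H_1}(J),\]
an operator of norm at most $|J|$. Let $S_n$ be the sum of these operators over the half-open dyadic intervals of length $2^{-n}$. The summands have orthogonal left supports and orthogonal right supports, so $\|S_n\|\leq2^{-n}$. On the other hand, $S_n\to\mathcal E(\{a=c\})V$ in $L^2$. This limit is therefore zero. Finally,
\[\tau[R_2(g_z)]=\tau[G_0^2VG_1V]=\int\frac{d\kappa(a,c)}{(z-a)^2(z-c)},\]
which is the asserted formula for $g_z$. Integration against $\omega_f$ completes the proof.
\end{proof}

\subsection{Compression by finite projections}
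The projections below come from the Weyl--von Neumann construction; compare \cite[Proposition 6.6]{PWS}. That construction was used to prove the trace formulas of orders one and two in \cite{Voi} and \cite{CS}, respectively.

\begin{lemma}\label{lem:proj}
There are $\tau$-finite projections $P_n\leq E_{H_0}([-n,n))$ such that $P_n\to I$ strongly and the commutators $C_n=H_0P_n-(H_0P_n)^*$ satisfy $\|C_n\|_p\to0$.
\end{lemma}

\begin{proof}
Take $\tau$-finite projections $Q_n\uparrow I$. Divide $[-n,n)$ into $N$ equal half-open intervals $J_i$ with midpoints $m_i$. Let $F_i$ be the range projection of $E_{H_0}(J_i)Q_n$, and put $P_n=\sum_iF_i$. Then $\tau(P_n)\leq N\tau(Q_n)$. Also $P_nQ_n=E_{H_0}([-n,n))Q_n$, so $P_n\to I$ strongly for any choice of $N=N(n)$. The operator $D=\sum_i(H_0-m_i)F_i$ satisfies $\|D\|\leq n/N$, $D=DP_n$ and $C_n=D-D^*$. Hence
\[\|C_n\|_p\leq\frac{2n}N\big(N\tau(Q_n)\big)^{1/p},\]
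which is less than $1/n$ for large $N$.
\end{proof}

The point of the next estimate is that it involves no norm of $f$ other than $\|f^{(p)}\|_\infty$.

\begin{lemma}\label{lem:key}
Assume Hypothesis \ref{hyp}. There are numbers $\varepsilon_n\to0$ such that
\[\big|\tau[R_p(f)]-\tau[P_nR_p(f)]\big|\leq\varepsilon_n\|f^{(p)}\|_\infty\quad\text{for all }f\in C_c^\infty(\R).\]
\end{lemma}

\begin{proof}
We have $G_0P_n=P_nG_0+G_0C_nG_0$. Using both expressions in \eqref{eq:Z}, we get
\begin{align*}
R_p(g_z)(I-P_n)&=Z_1V(I-P_n)G_0-Z_1VG_0C_nG_0\\
&=Z_1V(I-P_n)G_0-(Z_1-Z_0)C_nG_0.
\end{align*}
Integration against $\omega_f$ gives
\begin{equation}\label{eq:key}
\begin{split}
R_p(f)(I-P_n)&=T_f^{H_0,H_1,H_0,\dots,H_0}\big(V,\dots,V,\,V(I-P_n)-C_n\big)\\
&\quad+T_f^{H_0,\dots,H_0}(V,\dots,V,C_n).
\end{split}
\end{equation}
Both integrals have $p$ arguments, and in both the first and the last operator is $H_0$. By Proposition \ref{prop:PSS}(2), the estimate holds with
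\[\varepsilon_n=c_p\|V\|_p^{p-1}\big(\|V(I-P_n)\|_p+2\|C_n\|_p\big).\]
These numbers tend to zero by Lemma \ref{lem:proj}.
\end{proof}

\section{Properties of the spectral shift functions}

We now prove the main theorem and show that its conclusions cannot be improved.

\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item There is a unique $\eta_p\in L^1(\R)$ such that \eqref{eq:tr} holds for $f\in C_c^\infty(\R)$. It is real, vanishes almost everywhere off the convex hull of $\sigma(H_0)\cup\sigma(H_0+V)$, and satisfies
\[\int_\R|\eta_p(t)|\,dt\leq\frac{\tau(|V|^p)}{p!},\qquad\int_\R\eta_p(t)\,dt=\frac{\tau(V^p)}{p!}.\]
\item With the positive measures $\mu$ and $\kappa$ of Section 3, for almost every $t$,
\begin{align}
\label{eq:etap}
\eta_p(t)&=\int_\Omega K_{p-2}(t;a,b)\,d\mu(a,b),\qquad p\geq3,\\
\label{eq:eta2}
\eta_2(t)&=\int_{a\neq c}\frac{K_2(t;a,c-a)}{(c-a)^2}\,d\kappa(a,c).
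\end{align}
If $p$ is even, then $\eta_p\in\Ccal$. If $p$ is odd, then $\eta_p=\eta_p^+-\eta_p^-$, where $\eta_p^\pm\in\Ccal$ and $\int\eta_p^\pm\leq\tau(V_\pm^p)/p!$.
\item For every admissible $f$ and the projections $P_n$ of Lemma \ref{lem:proj},
\begin{equation}\label{eq:reg}
\lim_{n\to\infty}\tau[P_nR_p(f)]=\int_\R f^{(p)}(t)\,\eta_p(t)\,dt.
\end{equation}
In particular, \eqref{eq:tr} holds for every admissible $f$ such that $R_p(f)\in L^1$.
\end{enumerate}
\end{thm}

\begin{remark}
Existence of $\eta_p$ was known for bounded $V$ \cite{PSS}, and for $V\in L^p\cap L^{p^2}$ with $\tau$-measurable $H_0$ \cite{CCGP}. When $\eta_p$ has constant sign, the bound in (1) follows from the value of the integral. It was therefore available for $p=2$ and bounded $V$ \cite{Kop,Sk}, and for $\M=\BH$ with $p$ even or $V$ of one sign \cite{PS}. For odd $p$ and indefinite $V$ we know of no earlier proof in $\BH$, and the same is true of the semicontinuity in (2) and of part (3). Proposition \ref{prop:PSS} is not used in the proof of (1) and (2).
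\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p\geq3$ and put
\[\eta_p^\pm(t)=\int_{\pm b>0}|K_{p-2}(t;a,b)|\,d\mu(a,b).\]
The integrand is lower semicontinuous in $t$. By Fatou's lemma, so are $\eta_p^\pm$. Tonelli's theorem and \eqref{eq:w} give
\[\int_\R\eta_p^\pm(t)\,dt\leq\int_{\pm b>0}\frac{|b|^{p-2}}{(p-2)!}\,w_V(b)\,db=\frac{\tau(V_\pm^p)}{p!}.\]
Thus \eqref{eq:etap} defines an integrable function $\eta_p=\eta_p^++(-1)^p\eta_p^-$ that satisfies \eqref{eq:sharp}. By \eqref{eq:planar}, \eqref{eq:taylor} and Fubini's theorem, \eqref{eq:tr} holds for $f=g_z$ and $f\in C_c^\infty(\R)$.

For $p=2$, the same argument with Lemma \ref{lem:two} shows that \eqref{eq:eta2} defines a function in $\Ccal$, of integral $\tau(V^2)/2$, for which \eqref{eq:tr} holds on the same functions. The difference of two integrable solutions of \eqref{eq:tr} is an integrable polynomial, hence zero. This proves existence, uniqueness, the bound, and (2).

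Multiply \eqref{eq:tr} for $f=g_z$ by $z^{p+1}$, and let $z=\ii s$ with $s\to+\infty$. By \eqref{eq:Z}, the left side tends to $\tau(V^p)$. By dominated convergence, the right side tends to $p!\int\eta_p$.

Let $J$ be an open half-line disjoint from $\sigma(H_0)\cup\sigma(H_1)$, and let $f\in C_c^\infty(J)$. We can take $\tilde f$ supported in $\{\operatorname{Re}z\in J\}$, where $R_p(g_z)$ is holomorphic by \eqref{eq:Z}. Integration by parts gives $R_p(f)=0$. So $\eta_p$ is a polynomial on $J$, and being integrable it vanishes there. This completes (1).

To prove (3), choose $f_j\in C_c^\infty(\R)$ satisfying \eqref{eq:approx}. The number $M=\sup_j\|f_j^{(p)}\|_\infty$ is finite. By (1) and Lemma \ref{lem:key},
\[\left|\int_\R f_j^{(p)}(t)\eta_p(t)\,dt-\tau[P_nR_p(f_j)]\right|\leq M\varepsilon_n.\]
Since $\eta_p\in L^1(\R)$ and $P_n\in L^1\cap\M$, we may let $j\to\infty$ with $n$ fixed. Letting $n\to\infty$ afterwards gives \eqref{eq:reg}. If $R_p(f)\in L^1$, the left side of \eqref{eq:reg} equals $\tau[R_p(f)]$, because $P_n\to I$ strongly.
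\end{proof}

The condition $f\in\Dcal_p$ is forced once the remainders are required to be trace class for all pairs. As in the case $p=1$ \cite{Pe}, the maximal class is thus described by an operator condition.

\begin{cor}\label{cor:max}
Let $\M=\BH$ with the standard trace and $\dim\Hcal=\infty$. For a bounded $f\in C^{p-1}(\R)$, the following are equivalent.
\begin{enumerate}
\item For all pairs satisfying Hypothesis \ref{hyp}, the remainder $R_p(f)$ exists and is trace class.
\item The function $f$ is in $\Dcal_p$, and for all such pairs both sides of \eqref{eq:tr} are defined and equal.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}(3), we only need to show that (1) implies $f\in\Dcal_p$. We claim that there are $C,\delta>0$ such that $|r_p(f;a,b)|\leq C|b|^p$ for all $a\in\R$ and $|b|\leq\delta$. Otherwise there are $a_j$ and $0<|b_j|\leq2^{-j}$ with $|r_p(f;a_j,b_j)|>2^j|b_j|^p$. Choose integers $N_j$ with $2^{-j}\leq N_j|b_j|^p\leq2^{1-j}$. Let $H_0$ and $V$ be diagonal, with the pair of entries $(a_j,b_j)$ repeated $N_j$ times. Then $V\in L^p$, but the diagonal of $R_p(f)$ is not absolutely summable. This contradicts (1).

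The inequality of the claim is inherited by $f*\psi$ for every probability density $\psi\in C_c^\infty(\R)$. Letting $b\to0$ gives $\|(f*\psi)^{(p)}\|_\infty\leq p!\,C$. Hence $f^{(p-1)}$ is Lipschitz.
\end{proof}

The last theorem is the converse of Theorem \ref{thm:main}(2).

\begin{thm}\label{thm:range}
Let $\M=\BH$ with the standard trace and $\dim\Hcal=\infty$. Let $(H_0,V)$ range over the pairs satisfying Hypothesis \ref{hyp}.
\begin{enumerate}
\item If $p$ is even, the set of all functions $\eta_{p,H_0,V}$ is $\Ccal$.
\item For every $p\geq2$, the set of the functions $\eta_{p,H_0,V}$ with $V\geq0$ is $\Ccal$.
\item If $p\geq3$ is odd, then every real $g\in L^1(\R)$ occurs as $\eta_{p,H_0,V}$, and
\[\inf\big\{\tau(|V|^p):\eta_{p,H_0,V}=g\big\}=p!\,\|g\|_1.\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $H_0$ and $V$ be diagonal with entries $a_j$ and $b_j$, where $\sum_j|b_j|^p<\infty$; finite lists are padded with zeros. By \eqref{eq:taylor} and uniqueness,
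\[\eta_{p,H_0,V}=\sum_jK_p(\cdot\,;a_j,b_j),\qquad\tau(|V|^p)=p!\sum_j\|K_p(\cdot\,;a_j,b_j)\|_1.\]
By Lemma \ref{lem:decomp}, every $g\in\Ccal$ is obtained in this way with $V\geq0$. The opposite inclusions in (1) and (2) are in Theorem \ref{thm:main}(2).

Let $p$ be odd, let $g\in L^1(\R)$ be real, and let $\varepsilon>0$. Write $g=\sum_k\phi_k$ with real $\phi_k\in C_c(\R)$ and $\sum_k\|\phi_k\|_1\leq\|g\|_1+\varepsilon$. The functions $g^\pm=\sum_k(\phi_k)_\pm$ belong to $\Ccal$, and $g=g^+-g^-$. Lemma \ref{lem:decomp} represents $g^+$ with positive $b_j$ and $-g^-$ with negative $b_j$. The combined diagonal pair has $\eta_p=g$ and $\tau(|V|^p)\leq p!(\|g\|_1+\varepsilon)$. The lower bound for the infimum is \eqref{eq:sharp}.
\end{proof}

The following example shows that semicontinuity is a real restriction.

\medskip

{\bf Example.} Let $S\subset[0,1]$ be a compact nowhere dense set of positive measure. Suppose that a lower semicontinuous $g$ equals $\chi_S$ almost everywhere. Then $\{g>\frac12\}\setminus S$ is a non-empty open set of measure zero, which is impossible. Thus $\chi_S\notin\Ccal$. By Theorem \ref{thm:main}(2), the function $\chi_S$ is not a spectral shift function of even order in any semi-finite von Neumann algebra, although it is bounded, non-negative and compactly supported. In particular, Riemann integrability in the result of \cite{GPS} cannot be replaced by Lebesgue integrability.

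For odd $p\geq3$, the function $\chi_S$ does occur, but the infimum in Theorem \ref{thm:range}(3) is not attained. Indeed, a minimizing pair would satisfy $\tau(|V|^p)=p!\int\chi_S=\tau(V^p)$. This would force $V\geq0$, and hence $\chi_S\in\Ccal$.

\end{document}
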